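\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Tin}{T_{\mathrm{in}}}
\newcommand{\Tout}{T_{\mathrm{out}}}
\begin{document}

\title{An asymptotic formula for induced subgraphs of given sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n(m,f)$ be the set of edge numbers that force an $n$-vertex graph to have $m$ vertices spanning exactly $f$ edges. Erd\H{o}s, F\"uredi, Rothschild and S\'os raised the problem of finding the density of this set. We give an asymptotic formula for it for every pair $(m,f)$, and more generally for every finite family of forbidden induced subgraphs. Our first result shows that all but $\epsilon n^2$ of the attainable edge numbers are attained inside finitely many highly symmetric infinite graphs, and that the density is asymptotically a continuous function of $n$ in the profinite integers. Our second result writes this function, for a pair $(m,f)$, as the integral of a product of local factors. Outside an explicit set of pairs, which avoids the range $\frac14\binom m2\le f\le\frac34\binom m2$, the factors are found by a finite search. As applications, the density for the pair $(11,19)$ is transcendental, and for a positive proportion of all pairs the density does not converge.
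\end{abstract}

\section{Introduction}

Tur\'an's theorem tells us how many edges force a clique of order $m$. Erd\H{o}s, F\"uredi, Rothschild and S\'os \cite{EFRS} asked the same question for an induced subgraph with $m$ vertices and exactly $f$ edges, where $m\ge2$ and $0\le f\le\binom m2$. This property is not monotone, so the answer is a set of integers and not a threshold. Write $S_n(m,f)$ for the set of $e\in\{0,\dots,\binom n2\}$ such that every graph of order $n$ and size $e$ has such a subgraph, and put
\[
\sigma(m,f)=\limsup_{n\to\infty}|S_n(m,f)|\Big/\binom n2 .
\]
The best general bound is due to He, Ma and Zhao \cite{HMZ}, who improved the constant $\frac23$ of \cite{EFRS}.

\begin{thm}[\cite{EFRS,HMZ}]
The pairs $(2,0)$, $(2,1)$, $(4,3)$, $(5,4)$, $(5,6)$ have $\sigma(m,f)=1$. All other pairs have $\sigma(m,f)\le\frac12$, with equality infinitely often.
\end{thm}

Exact values are known in two main situations. The disjoint union of a clique and a graph of large girth shows that $\sigma(m,f)=0$ for many pairs \cite{EFRS}. Axenovich and Weber \cite{AW} combined this construction with uniform distribution modulo one to find pairs with $S_n(m,f)=\emptyset$ for large $n$. At the other extreme, suppose that $f=\binom a2=\binom m2-\binom b2=c(m-c)$ with positive integers $a,b,c$, and that $r+1$ is the least number of disjoint cliques with $m$ vertices and $f$ edges in total. Then $\sigma(m,f)=1/r$ if $r\ge9$ \cite{EFRS}, and also if $r=2$ or $r\ge5$ \cite{HMZ}. For a general pair no formula was available. The following conjecture is discussed in \cite[Section 5]{HMZ}.

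\begin{conjecture}[\cite{EFRS}]\label{conj}
For every pair $(m,f)$, the sequence $|S_n(m,f)|/\binom n2$ converges.
\end{conjecture}

The problem makes sense for any family $\F$ of forbidden induced subgraphs. Let $E_n(\F)$ be the set of sizes of $\F$-free graphs of order $n$, and let $S_n(\F)$ be its complement in $\{0,\dots,\binom n2\}$. Estimating these sets is the \emph{feasibility problem} of Caro, Cassar, Lauri and Zarb \cite{CCLZ}, who found the single graphs $F$ for which $S_n(\{F\})$ is always empty.

In this paper we describe $S_n(\F)$ up to $o(n^2)$ elements for every finite family $\F$. A \emph{flower} is an infinite graph whose vertex set consists of a finite \emph{kernel} and countably many copies of a finite set, the \emph{petals}, such that every permutation of the petals is an automorphism fixing the kernel pointwise. These are the cellular structures of model theory (see \cite{Sch}). We write $\Zh=\prod_p\Z_p$ for the profinite integers.

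\begin{thm}\label{thm:general}
Let $\F$ be a finite family of graphs.
\begin{itemize}
\item[(i)] For every $\epsilon>0$ there are finitely many $\F$-free flowers such that, for all large $n$, all but $\epsilon n^2$ elements of $E_n(\F)$ are sizes of $n$-vertex induced subgraphs of these flowers.
\item[(ii)] There is a continuous function $\Phi:\Zh\to[0,1]$, given by \eqref{eq:Phi}, such that
\[
|S_n(\F)|=\big(\Phi(n)+o(1)\big)\binom n2 .
\]
\end{itemize}
\end{thm}

Continuity means that $\Phi$ is a uniform limit of periodic functions. Thus the density converges along every sequence of orders that is eventually constant modulo each integer, and its average over $n$ always converges. This is the correct form of Conjecture~\ref{conj}.

For a pair $(m,f)$ the formula factorizes. Let $U$ stand for the disjoint union of a clique and an independent set, $B$ for a complete bipartite graph, and $\bar U,\bar B$ for their complements. Near edge density $\rho$, the sizes of the graphs of one such type $T$ are of order $n$ apart. Roughly speaking, $u_T(\rho)$ is the proportion of each gap that sparse modifications cannot fill without creating the pair $(m,f)$. The number $\lambda_\nu(\rho)$ is a $p$-adic density that accounts for the constructions with more than two parts. Precise definitions are in Subsection~\ref{sub:flowers}. Call $f$ \emph{exceptional} for $m$ if
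\[
f=c(m-c)+j\quad\text{for some integers $c\ge0$ and $j$ with}\quad (m-c)/2<j<m-4c-3 .
\]
This forces $7c+9\le m$, and hence $f<\frac14\binom m2$.

\begin{thm}\label{thm:pairs}
For every pair $(m,f)$ we have $|S_n(m,f)|=(\Phi(n)+o(1))\binom n2$, where
\begin{equation}\label{eq:product}
\Phi(\nu)=\int_0^1\lambda_\nu(\rho)\,u_U(\rho)\,u_{\bar U}(\rho)\,u_B(\rho)\,u_{\bar B}(\rho)\,d\rho
\end{equation}
depends only on the image of $\nu$ in $\Z_2\times\Z_3\times\Z_5$. If neither $f$ nor $\binom m2-f$ is exceptional, then the integrand is determined by a finite list of flowers that can be computed from $(m,f)$, and there is an algorithm that finds $\sigma(m,f)=\max\Phi$ to any given precision.
\end{thm}

Our last result shows that both kinds of factors produce behaviour not seen in the values quoted above.

\begin{thm}\label{thm:examples}
\begin{itemize}
\item[(i)] The sequence $|S_n(11,19)|/\binom n2$ converges to the transcendental number
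\[
\frac5{12}+\frac1{\sqrt2}\Big(\arccos\frac13-\frac\pi4-1\Big)=0.0246\ldots
\]
\item[(ii)] For a positive proportion of all pairs $(m,f)$, the sequence $|S_n(m,f)|/\binom n2$ has exactly three limit points.
\end{itemize}
\end{thm}

Section 2 collects tools and defines the terms of the formula. Theorems \ref{thm:general}, \ref{thm:pairs} and \ref{thm:examples} are proved in Sections 3, 4 and 5, respectively. Section 6 contains some remarks.

\section{Preliminaries}

Throughout, the graphs in $\F$ have at most $m$ vertices, where $m\ge2$. Containment is induced unless stated otherwise, and the adjacency of two vertices is the number $0$ or $1$. We write $|x|=\sum_ix_i$ for a vector $x$, $\one_i$ for a standard basis vector, and $\e(\theta)=e^{2\pi i\theta}$. We use the Erd\H{o}s--Stone and K\H{o}v\'ari--S\'os--Tur\'an theorems freely. The first lemma follows from Ramsey's theorem and its bipartite version.

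\begin{lem}\label{lem:ramsey}
For all $h,t$ there is a computable $t'$ with the following property. Take at most $h$ sequences in a graph, each consisting of $t'$ disjoint vertex tuples of a fixed length at most $h$. Then there are subsequences of length $t$ in which all tuples are disjoint, and the adjacency of two entries depends only on their sequences, their positions in their tuples and, within one sequence, the relative order of the two tuples.
\end{lem}

\begin{lem}[Bernays \cite{Ber}, Erd\H{o}s \cite{E55}]\label{lem:binary}
A nondegenerate integral binary quadratic form takes $o(n^2)$ values on $\Z^2\cap[-n,n]^2$.
\end{lem}

\begin{lem}[Kakutani \cite{Kak}]\label{lem:kak}
If $\mu_j$ and $\mu_j'$ are equivalent probability measures for each $j\ge1$, then $\prod_j\mu_j$ and $\prod_j\mu_j'$ are equivalent or mutually singular.
\end{lem}

\subsection{Patterns}

A \emph{pattern} is a symmetric $0$--$1$ matrix $T$ of order $k$ with distinct rows. Its indices are called \emph{classes}. Class $i$ is a \emph{clique class} if $T_{ii}=1$ and an \emph{independent class} otherwise. The blow-up $T(x)$ has $x_i$ vertices in class $i$ and adjacencies prescribed by $T$. Its size is
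\[
q_T(x)=\tfrac12x^{\top}Tx-\tfrac12\sum_iT_{ii}x_i .
\]
A pattern \emph{contains} its principal submatrices. Any symmetric $0$--$1$ matrix becomes a pattern when equal rows are merged. Hence any $h$ classes of $T$ lie in a pattern of order at most $h^2$ contained in $T$.

Let $\Delta$ be the open simplex $\{\xi\in\R_{>0}^k:|\xi|=1\}$. The \emph{range} $I_T$ is the interior of $\{\xi^\top T\xi:\xi\in\Delta\}$. It is $(0,1)$ if $T$ has classes of both kinds. If all classes are independent, it is $(0,1-1/r)$, where $r$ is the largest number of mutually adjacent classes \cite{MS}. The remaining case follows by complementation. Every pattern with $k\ge2$ contains one of
\[
U=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
\bar U=\begin{pmatrix}0&1\\1&1\end{pmatrix},\quad
B=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\bar B=\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\]
Let $\Tin$ and $\Tout$ be the patterns whose classes form the path $1234$ and whose clique classes are $\{2,3\}$ and $\{1,4\}$, respectively. Both are self-complementary. Call a pattern \emph{special} if it contains one of them. The \emph{rank} of $T$ is the rank of the form $v^\top Tv$ on the lattice $\{v\in\Z^k:|v|=0\}$.

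\begin{lem}\label{lem:rank}
If $k\ge3$, then $T$ has rank at least $2$. If $k\ge4$ and $T$ is not special, then $T$ has rank at least $3$, and either $T_{ii}=T_{ij}=T_{jj}$ for some $i\ne j$, or the rank modulo every prime $p\ge7$ is at least $3$.
\end{lem}

\begin{proof}
Complementation negates the form. Suppose first that $T_{11}=T_{12}=T_{22}$. We may assume that these entries are $0$, and that $T_{13}=1$ and $T_{23}=0$. The Gram determinant of $\one_1-\one_2,\one_3-\one_2$ is $-1$. Suppose that $k\ge4$ and the rank is $2$. Adjoining $\one_4-\one_2$ gives Gram determinant zero, that is,
\[
T_{44}-2T_{24}=2(T_{14}-T_{24})(T_{34}-T_{24})-T_{33}(T_{14}-T_{24})^2 .
\]
If $(T_{14},T_{24})=(0,1)$, then $T_{33}=T_{34}=T_{44}=1$, which gives $\Tin$. In the other cases the equation shows that row $4$ agrees with some row $i\le3$ in the first three columns. Then $\one_4-\one_i$ is orthogonal to our nondegenerate plane, so it lies in the radical. Thus $T(\one_4-\one_i)$ is a constant vector, and hence zero, a contradiction.

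In the remaining case, the clique classes are mutually nonadjacent and the independent classes are mutually adjacent. For $l$ clique classes the form has determinant $l$. For $l$ clique classes and an independent class adjacent to $h$ of them, it has determinant $(1-h)^2-lh$. This is $1,-2,-3$ for $l=2$, and $1,-3,-5,-5$ for $l=3$. For two classes of each kind with $0,1,3,4$ adjacent mixed pairs, the determinant is $-4,-3,3,4$. With two adjacent mixed pairs it is $\pm2$, unless the pattern is $\Tout$. Up to complementation this covers every choice of three or four classes.
\end{proof}

\subsection{Flowers and the local factors}\label{sub:flowers}

Let $W$ be a flower with kernel $Z$ and petal $P$, and put $z=|Z|$. The adjacencies between two different petals form a symmetric matrix indexed by $P$. Merging its equal rows partitions $P$ into $k$ classes and gives the \emph{pattern} $T$ of $W$. We call $W$ \emph{admissible} if it is $\F$-free. This can be checked on the kernel and $m$ petals.

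For $S\subseteq P$, let $x(S)\in\Z^k$ count the vertices of $S$ in each class. The \emph{weight} of $S$ is
\[
w(S)=e(Z\cup S)-e(Z)-q_T(x(S)).
\]
Let $\Gamma$ be the additive monoid, and $C$ the real cone, generated by the vectors $(x(S),w(S))$. The sizes of the $n$-vertex induced subgraphs of $W$ that include the kernel form the set
\[
E_n(W)=\{e(Z)+q_T(x)+w:\ (x,w)\in\Gamma,\ |x|=n-z\}.
\]
For $T\in\{B,\bar B\}$ we also require $x_1\le x_2$. Nothing is lost, as interchanging the two classes gives another flower.

Choose a vertex $p_i$ in each class, and put
\[
\ell(x)=\sum_iw(\{p_i\})x_i,\qquad Q_W(x)=e(Z)+q_T(x)+\ell(x).
\]
The \emph{step} $g\ge0$ of $W$ is the greatest common divisor of the numbers $w(S)-\ell(x(S))$. A pair in $P$ is \emph{modified} if its adjacency disagrees with $T$. A kernel vertex \emph{splits} a class if it has both a neighbour and a non-neighbour in it. A modified pair forces $g=1$. If there is no modified pair and no class is split, then $g=0$.

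A \emph{split flower} has one kernel vertex, exactly one split class and no modified pair. Its step is $1$. If some class of $W$ is split, then $W$ contains a split flower with the same pattern. So every flower with $g\ge1$ contains a flower of step $1$ with the same pattern. The next lemma is a standard fact about semigroups (see \cite{Kh}).

\begin{lem}\label{lem:deep}
If $g\ge1$, then $C$ has nonempty interior, and $\Gamma$ contains every integer point $(x,w)\in C$ with $w\equiv\ell(x)\pmod g$ that is far enough from the boundary of $C$.
\end{lem}

\begin{proof}
The congruence defines the group $\Lambda$ generated by $\Gamma$, and $\Lambda$ has full rank. Taking integer parts of coefficients shows that $C\cap\Lambda\subseteq\Gamma+\Lambda_0$ for a finite set $\Lambda_0\subset\Lambda$. Some $\gamma\in\Gamma$ satisfies $\gamma+\Lambda_0\subseteq\Gamma$, and then $\gamma+(C\cap\Lambda)\subseteq\Gamma$.
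\end{proof}

Call $W$ \emph{wide} if $k\ge4$, or if $k=3$ and $g\ge1$. For a wide flower and $\nu\in\Zh$, let
\[
L_W(\nu)=\{Q_W(x)+gy:\ x\in\Zh^k,\ |x|=\nu-z,\ y\in\Zh\}.
\]
This is the fibre over $\nu$ of the closure of $\{(n,e):e\in E_n(W)\}$ in $\Zh^2$. It is the product of the analogous sets $L_{W,p}(\nu)\subseteq\Z_p$, and it is all of $\Zh$ if $g=1$. We define $\lambda_\nu(\rho)$ as the Haar measure of $\Zh\setminus\bigcup L_W(\nu)$, where the union is over the wide admissible flowers whose range contains $\rho$.

Now let $k=2$ and $\rho\in I_T$. Define $\bxi=(\xi,1-\xi)$ by $\bxi^\top T\bxi=\rho$, with $\xi<\frac12$ for $B$ and $\bar B$, and put $s=(T\bxi)_1-(T\bxi)_2$. For $U$ and $\bar U$ we have $|s|=\xi$, with $\xi=\sqrt\rho$ and $\xi=\sqrt{1-\rho}$, respectively. For $B$ and $\bar B$ we have $|s|=1-2\xi=\sqrt{|1-2\rho|}$. If $g\ge1$, let
\[
J_W(\rho)=\{y\in\R:\ (\bxi,\,sy+z(T\bxi)_2)\in\operatorname{int}C\}.
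\]
The endpoints of this interval are continuous in $\rho$. Its length is at least $\frac12\min\{\xi,1-\xi\}$, because there is a modified pair or there are two vertices of one class with different weights.

Let $A_T(\rho)\subseteq\R/\Z$ be the union of the images of $J_W(\rho)$ over all admissible flowers of step $1$ with pattern $T$. By the bound on the lengths, it is a finite union of open arcs. We define $u_T(\rho)$ as the measure of its complement, and put $u_T(\rho)=1$ for $\rho\notin I_T$.

\subsection{Equidistribution}

Given $n$ and $e$, write $\rho=e/\binom n2$. For a two-class pattern $T$ with $\rho\in I_T$, let $t_T(e)$ be the real solution of $q_T(t,n-t)=e$ that is close to $\xi n$. As $B$ and $\bar B$ have disjoint ranges, we obtain three such numbers. Put
\[
\pi_n(e)=\big(\rho,\ e,\ (\lfloor t_T\rfloor,\{t_T\})_T\big)\ \in\ \Omega=[0,1]\times\Zh\times(\Zh\times[0,1])^3,
\]
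with an arbitrary convention when $\rho\in\{0,\frac12,1\}$. We denote the points of $\Omega$ by $(\rho,e,(y_T,\theta_T)_T)$. Let $\mu$ be the product of the Lebesgue and Haar probability measures.

\begin{lem}\label{lem:equi}
The points $\pi_n(e)$, $0\le e\le\binom n2$, become $\mu$-equidistributed as $n\to\infty$.
\end{lem}

\begin{proof}
Restrict $e$ to a residue class, and $\rho$ to a compact interval avoiding $0,\frac12,1$. By Weyl's criterion it suffices to show that $\e(\sum_Th_Tt_T)$ has mean $o(1)$ for each nonzero rational vector $(h_T)$. We have $t_T=n\xi_T(\rho)+\eta_T(\rho)+o(1)$, where $\xi_T$ is the function $\xi$ above and $\eta_T$ is continuous. Changing $e$ by one changes $t_T$ by $O(1/n)$, so the mean can be replaced by an integral over $\rho$. The functions $1,\sqrt\rho,\sqrt{1-\rho},\sqrt{|1-2\rho|}$ are linearly independent, so $\sum_Th_T\xi_T$ is analytic and nonconstant. The integral therefore tends to zero by the Riemann--Lebesgue lemma.
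\end{proof}

\section{Proof of Theorem \ref{thm:general}}

Fix $\nu\in\Zh$, and let $n$ run through a sequence that tends to infinity and converges to $\nu$ in $\Zh$. Take sets $Y_n\subseteq\{0,\dots,\binom n2\}$. By Lemma~\ref{lem:equi}, every subsequential weak limit of $\binom n2^{-1}\sum_{e\in Y_n}\delta_{\pi_n(e)}$ has the form $\varphi\mu$ with $0\le\varphi\le1$. We say that $Y_n$ \emph{fills} $X\subseteq\Omega$ if every such $\varphi$ is $1$ almost everywhere on $X$. We say that $Y_n$ is \emph{confined to} $X$ if every such $\varphi$ is $0$ almost everywhere outside $X$.

To each flower $W$ we attach a set $X_W\subseteq\Omega$.
\begin{itemize}
\item If $W$ is wide, $X_W$ is defined by $\rho\in I_T$ and $e\in L_W(\nu)$.
\item If $k=2$ and $g\ge1$, it consists of the points with $\rho\in I_T$ for which some $i\in\Z$ satisfies
\[
\theta_T+i\in J_W(\rho),\qquad e\equiv Q_W(y_T-i,\ \nu-z-y_T+i)\pmod g .
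\]
\item In all other cases, $X_W=\emptyset$.
\end{itemize}
Let $X$ be the union of $X_W$ over the countably many admissible flowers. We shall prove that $E_n(\F)$ fills $X$ and is confined to $X$. This gives the theorem with
\begin{equation}\label{eq:Phi}
\Phi(\nu)=1-\mu(X).
\end{equation}

\subsection{The sizes in one flower}

\begin{lem}\label{lem:one}
The set $E_n(W)$ is confined to $X_W$. It fills $X_W$, except possibly when $g=0$ and $T$ is special. The blow-ups of $\Tin$, and likewise those of $\Tout$, attain all but $o(n^2)$ sizes.
\end{lem}

\noindent{\it Proof.}
If $k=1$, or if $k=2$ and $g=0$, then $|E_n(W)|=O(n)$. Let $k=3$ and $g=0$. By Lemma~\ref{lem:rank} we can complete the square. A fixed multiple of $Q_W(x)$ is then a function of $n$ plus the value of a nondegenerate binary form at integers of size $O(n)$. So $|E_n(W)|=o(n^2)$ by Lemma~\ref{lem:binary}.

Let $k=2$ and $g\ge1$. Suppose that $e=e(Z)+q_T(x)+w$ with $|x|=n-z$, and that $\rho$ lies in a compact subset of $I_T$. Then $w=O(n)$ if and only if $t_T(e)-x_1=O(1)$. In that case Taylor expansion gives
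\begin{equation}\label{eq:taylor}
w/n=s\,(t_T(e)-x_1)+z(T\bxi)_2+o(1).
\end{equation}
Write $x_1=\lfloor t_T\rfloor-i$. If $\pi_n(e)$ lies in a fixed compact subset of the open set $X_W$, then $e\in E_n(W)$ for large $n$, by \eqref{eq:taylor} and Lemma~\ref{lem:deep}. Conversely, the limit points of $\pi_n(E_n(W))$ with $\rho\in I_T$ satisfy the definition of $X_W$ with $J_W$ replaced by its closure. This replacement adds only a null set.

If $W$ is wide, all limit points of $\pi_n(E_n(W))$ satisfy $\rho\in\overline{I_T}$ and $e\in L_W(\nu)$, which proves confinement. The next three claims complete the proof.

\begin{claim}\label{cl:flex}
If $k\ge3$ and $g\ge1$, then $E_n(W)$ fills $X_W$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:rank}, there are $u,v\in\Z^k$ with $|u|=|v|=0$ such that $u^\top T\xi$ and $v^\top T\xi$ are independent affine coordinates on $\Delta$. Their ratio is irrational for almost all $\xi$. So almost every $\rho_0\in I_T$ equals $\xi^\top T\xi$ for such a $\xi$. Fix $\omega$ with $(\xi,\omega)\in\operatorname{int}C$, a small $\eta>0$, and a much smaller $\delta>0$.

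Let $n$ be large, $e\in L_W(\nu)$ and $|\rho-\rho_0|<\delta$. Choose $x=n\xi+O(1)$ with $|x|=n-z$ and $Q_W(x)\equiv e\pmod g$. Adding $2gu$ or $2gv$ preserves the last two conditions. By adding $2gv$ or its negative $O(\delta n)$ times, we reach $e-q_T(x)=O(n)$. The implied constants do not depend on $\delta$. By Kronecker's theorem, a further combination of $2gu$ and $2gv$, with coefficients bounded independently of $\delta$, makes $w=e-e(Z)-q_T(x)$ satisfy $|w/n-\omega|<\eta$. Now $(x,w)\in\Gamma$ by Lemma~\ref{lem:deep}.
\end{proof}

The next claim is a mean square estimate from the circle method. An argument of this kind was used for five cliques in \cite{HMZ}. Here there may be only three free variables, and local obstructions can occur.

\begin{claim}\label{cl:circle}
If $g=0$ and $T$ has rank at least $3$, then $E_n(W)$ fills $X_W$.
\end{claim}

\begin{proof}
Put $d=k-1$. Let $\psi\ge0$ be a smooth function on the hyperplane $|\xi|=1$ that is positive exactly on $\Delta$. Define
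\[
r(e)=n^{2-d}\sum_{|x|=n-z,\ Q_W(x)=e}\psi\Big(\frac x{n-z}\Big),\qquad \hat r(\theta)=\sum_er(e)\e(\theta e).
\]
Then $r$ vanishes outside $E_n(W)$. In the variables $x_1,\dots,x_d$, the polynomial $Q_W$ has a fixed integral Hessian $H$ of rank at least $3$. Weyl differencing and summation by parts give
\[
|\hat r(\theta)|^2\ll n^{4-d}\sum_{\|h\|_\infty\le n}\ \prod_{j=1}^d\big(1+n\|\theta(Hh)_j\|\big)^{-2}
\ll n\Big(\sum_{|t|\le c_0n}(1+n\|\theta t\|)^{-2}\Big)^3
\]
for a constant $c_0$. In the second step we kept three independent rows of $H$; each triple of their values arises from $O(n^{d-3})$ vectors $h$.

Write $\theta=a/b+\beta$ with $(a,b)=1$, $b\le2c_0n$ and $|\beta|\le1/(2c_0nb)$. If $b\nmid t$, then $\|\theta t\|\ge\frac12\|at/b\|$, so these $t$ contribute $O(b/n)$ to the last sum. The multiples of $b$ contribute $O(\min\{n/b,1/(nb|\beta|)\})$. Hence
\[
|\hat r(\theta)|^2\ll n^4b^{-3}(1+n^2|\beta|)^{-3}.
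\]
Therefore $\int_0^1|\hat r|^2\ll n^2$, and for a fixed $R\ge4$ the $\theta$ with $b>R$ or $|\beta|>R/n^2$ contribute $O(n^2/R)$. Let $h$ be a multiple of $R!$ with $|h|\le n^2/R^2$. For the other $\theta$ we have $|\e(\theta h)-1|\ll1/R$. Parseval's identity gives
\begin{equation}\label{eq:L2}
\sum_er(e)^2\ll n^2,\qquad \sum_e|r(e+h)-r(e)|^2\ll n^2/R .
\end{equation}

Cut $[0,1]\times\Zh$ into \emph{cells}, each the product of an interval of length $1/R!$ and a residue class modulo $R!$. By \eqref{eq:L2}, the mean square difference between $r$ and its cell averages is $O(1/R)$. The measures $\binom n2^{-1}\sum_er(e)\delta_{(\rho,e)}$ converge weakly to a positive multiple of $\mu_\infty\times\prod_p\mu_p$. Here $\mu_\infty$ is the image of $\psi\,d\xi$ under $\xi^\top T\xi$, and $\mu_p$ is the image under $Q_W$ of Haar measure on $\{x\in\Z_p^k:|x|=\nu-z\}$. So the cell averages converge to the average densities $D_R$ of the limit measure on the cells. By \eqref{eq:L2}, the martingale $D_R$ is bounded in $L^2$. It therefore converges in $L^2$ to a function $D$, which is the density of the limit measure.

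Let $\varphi\mu$ be a weak limit for the complement of $E_n(W)$. Since $r$ vanishes on that complement, $\int\varphi D_R^2\,d\mu\ll1/R$. Thus $\int\varphi D^2\,d\mu=0$, and it remains to show that $D>0$ almost everywhere on $I_T\times L_W(\nu)$.

A nonconstant quadratic polynomial is a submersion outside a proper affine subspace, on which it is constant. So $\mu_\infty$ is equivalent to Lebesgue measure on $I_T$, and $\mu_p$ is equivalent to Haar measure on $L_{W,p}(\nu)$. The measure $\prod_p\mu_p$ is absolutely continuous, because $D$ exists. Hence $L_W(\nu)$ has positive Haar measure. By Lemma~\ref{lem:kak}, $\prod_p\mu_p$ is equivalent to Haar measure on $L_W(\nu)$, as required.
\end{proof}

\begin{claim}
The blow-ups of each of $\Tin$ and $\Tout$ attain all but $o(n^2)$ sizes.
\end{claim}

\begin{proof}
Both patterns have range $(0,1)$. For $\Tout$, adding $(1,-1,-1,1)$ to $x$ decreases $q_T(x)$ by one. The argument of Claim~\ref{cl:flex} brings $q_T(x)$ within $\eta n$ of $e$, and a multiple of this vector removes the error.

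For $\Tin$, put $a=x_2-x_3$ and $b=x_1+x_3$. If $|x|=n$, then
\[
q_T(x)=\binom a2+ab+(n-1)x_3 .
\]
Fix $\xi\in\Delta$ and a small $\delta>0$, and let $|\rho-\xi^\top T\xi|<\delta$. It suffices to solve $\binom a2+ab\equiv e\pmod{n-1}$ with $a$ and $b$ within $\delta n$ of $(\xi_2-\xi_3)n$ and $(\xi_1+\xi_3)n$. Indeed, the resulting $x$ is then $n\xi+O(\delta n)$, so it is positive.

Let $\mathcal A$ be the set of such $a$ that are coprime to $2(n-1)$. Then $|\mathcal A|\to\infty$. For $a\in\mathcal A$ the congruence reads $b\equiv e\bar a-(a-1)/2$, where $\bar a$ is the inverse of $a$. So it is enough that $e\bar a$ lies in a certain interval of length $\delta n/2$ modulo $n-1$, which does not depend on $a$. For fixed $h\ne0$, the mean of $|\sum_{a\in\mathcal A}\e(he\bar a/(n-1))|^2$ over the residues $e$ is at most $|h||\mathcal A|$. By the Erd\H{o}s--Tur\'an inequality, a suitable $a$ exists for all but $o(n)$ residues $e$.
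\end{proof}

By Lemma~\ref{lem:rank}, this covers all cases of Lemma~\ref{lem:one}. \qed

\subsection{Graphs with many twin classes}

Two vertices are \emph{twins} if no third vertex is adjacent to exactly one of them. This is an equivalence relation. The next lemma is a variant of the known fact that many twin classes force a matching, a co-matching or a half graph (see \cite{Loz}).

\begin{lem}\label{lem:twins}
There is a computable $t=t(k,m)$ with the following property. Suppose that an $\F$-free graph has at least $t$ twin classes and contains $T(t,\dots,t)$, where $T$ has order $k$. Then some admissible flower of step $1$ with $|Z|+|P|\le k+3$ has a pattern containing $T$.
\end{lem}

\begin{proof}
Greedily choose many disjoint triples $(a_i,b_i,c_i)$ such that $a_i$ and $b_i$ have the same neighbours in the earlier triples, and $c_i$ is adjacent to exactly one of them. Apply Lemma~\ref{lem:ramsey} to these triples and to the classes of the blow-up. For $j<i$, the pairs $a_ic_j$ and $b_ic_j$ then have a common adjacency $\kappa$. We may assume that $a_ic_i$ has adjacency $1-\kappa$.

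If $a_ic_j$ has adjacency $\kappa$ for $j>i$, take the empty kernel and the petals $\{a_i,c_i\}$, which are modified pairs. Otherwise take the kernel $\{c_{m+1}\}$ and the petals $\{a_i,a_{m+1+i}\}$ for $i\le m$. These two vertices lie in one class, and their weights differ by one. In both cases, add to each petal one vertex from every class of the blow-up.
\end{proof}

For a graph $G$ of order $n$, write $\pi(G)=\pi_n(e(G))$. The following lemma is the structural core of the proof.

\begin{lem}\label{lem:structure}
Let $G_1,G_2,\dots$ be $\F$-free graphs whose numbers of twin classes tend to infinity. Suppose that $\pi(G_i)$ converges to a point with irrational $\rho$. Then either $\rho$ is in the range of a wide admissible flower of step $1$, or some two-class pattern $T$ satisfies $\rho\in I_T$ and $\theta_T\in\overline{A_T(\rho)}$ (modulo $1$).
\end{lem}

\begin{proof}
We pass to subsequences freely, and write $n$ for the order of $G_i$. A pattern \emph{occurs} if the $G_i$ contain blow-ups of it in which all class sizes tend to infinity.

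First, some pattern $T$ with $\rho\in I_T$ occurs. If the clique and independence numbers both tend to infinity, Lemma~\ref{lem:ramsey} gives $U$ or $\bar U$. Otherwise, after complementation, the clique number is bounded. Choose $r\ge2$ with $1-\frac1{r-1}<\rho<1-\frac1r$. The Erd\H{o}s--Stone and Ramsey theorems give $r$ mutually adjacent independent classes.

Suppose that a pattern with at least three classes occurs along some subsequence. By Lemma~\ref{lem:ramsey}, so does a pattern containing both it and $T$. Lemma~\ref{lem:twins} then gives the first alternative. So assume that this does not happen. In particular, $T$ has two classes.

\medskip\noindent\emph{Step 1: $G_i$ is a sparse modification of a blow-up of $T$.}
Let $A_1,A_2$ be the classes of a growing blow-up of $T$ in $G_i$. Choose $c$ with $T_{1c}\ne T_{2c}$. Partition the vertices into $V_1$ and $V_2$ so that each $v\in V_a$ has adjacency $T_{ac}$ to at least half of $A_c\setminus\{v\}$. Let $M_i$ be the graph of the pairs on which $G_i$ disagrees with the blow-up of $T$ on $V_1,V_2$. We claim that, for some fixed $r$, no $M_i$ has $K_{r,r}$ as a subgraph.

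Otherwise there are growing sets $S\subseteq V_a$ and $S'\subseteq V_b$ that are completely joined in $M_i$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem we may shrink them, and find growing sets $A,A'\subseteq A_c$, so that $S$ has adjacency $T_{ac}$ to $A$ and $S'$ has adjacency $T_{bc}$ to $A'$. Apply Lemma~\ref{lem:ramsey} to $S,S',A,A',A_1,A_2$. The resulting matrix has only two distinct rows, namely those of $A_1$ and $A_2$. Column $A$ shows that $S$ has the row of $A_a$, and column $A'$ shows that $S'$ has the row of $A_b$. So $S$ has adjacency $T_{ab}$ to $S'$, a contradiction.

It follows that $e(M_i)=o(n^2)$. Hence $|V_1|/n\to\xi$, after interchanging the classes if necessary when $T\in\{B,\bar B\}$.

\medskip\noindent\emph{Step 2: almost all of $G_i$ is a petal.}
We may assume that, for each $j$, the $j$th largest degree of $M_i$ is $(\delta_j+o(1))n$. Since $M_i$ has no $K_{r,r}$, any $h$ vertices have total degree at most $rn+O_h(1)$. Thus $\sum_j\delta_j\le r$. Given $\epsilon>0$, choose $z$ with $\sum_{j>z}\delta_j<\epsilon$. Let $Z$ consist of $z$ vertices of largest degree in $M_i$. We may assume that $G_i[Z]$ does not depend on $i$.

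Colour each vertex outside $Z$ by its part $V_a$ and its neighbourhood in $Z$. For each coloured graph on at most $m$ vertices, we may assume that the largest number of disjoint copies of it in $G_i-Z$ either stays bounded or tends to infinity. Call it \emph{rare} in the first case. Some set $D$ of bounded size, disjoint from $Z$, meets all copies of rare graphs. Let $W_i$ be the flower with kernel $Z$, petal $P=V(G_i)\setminus(Z\cup D)$, classes $P\cap V_1$ and $P\cap V_2$, and pattern $T$. The kernel and one petal induce $G_i-D$.

The flower $W_i$ is admissible. Indeed, any $m$ of its vertices meet the petals in coloured graphs that are not rare. In a sufficiently late graph $G_j$, take many disjoint copies of each of them, and apply Lemma~\ref{lem:ramsey} to $M_j$. As $M_j$ has no $K_{r,r}$, we obtain one copy of each with no edge of $M_j$ between different copies. Together with $Z$, these copies embed the given $m$ vertices in $G_j$.

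Moreover, $W_i$ has step $1$ for large $i$. For if $P$ has no modified pair, then $G_i$ has a bounded number of twin classes.

\medskip\noindent\emph{Step 3: comparison of sizes.}
Let $x=(|V_1\setminus Z|,|V_2\setminus Z|)$ and $w=e(G_i)-e(Z)-q_T(x)$. Since $D$ is bounded and avoids $Z$, we have $|w-w(P)|\le\epsilon n$ for large $i$. The cone of $W_i$ contains $(x(P),w(P))$, where $x(P)/n\to\bxi$, and single vertices have weights in $[0,z]$. So the cone contains $(\bxi,\omega)$ for some $\omega=(1-o(1))w(P)/n+o(1)$, and also for some $\omega\in[0,z]$.

If $w(P)/n$ is unbounded, then some $J_{W_i}(\rho)$ is longer than $1$, and $A_T(\rho)$ is the whole circle. Otherwise, \eqref{eq:taylor} shows that $t_T(e(G_i))-x_1$ is within $\epsilon/|s|+o(1)$ of $J_{W_i}(\rho)$. Hence $\theta_T$ is within $\epsilon/|s|$ of $A_T(\rho)$. As $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Completing the proof}

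Suppose that an admissible flower has a special pattern. It contains the flower formed by the blow-ups of $\Tin$ or $\Tout$. By Lemma~\ref{lem:one}, the sizes in that flower fill $\Omega$, and so $\mu(X)=1$. If there is no such flower, then $E_n(W)$ fills $X_W$ for every admissible $W$. In both cases $E_n(\F)$ fills $X$.

Let $Y\subseteq\Omega$ be the compact set of all limits of $\pi(G_i)$, for sequences of $\F$-free graphs whose numbers of twin classes tend to infinity. The closure of $A_T(\rho)$ adds only finitely many points to it. So Lemma~\ref{lem:structure} and Fubini's theorem give $\mu(Y\setminus X)=0$.

Let $O$ be a closed neighbourhood of $Y$. By compactness there is a $t$ such that $\pi(G)\in O$ for every $\F$-free graph $G$ with more than $t$ twin classes. Consider a large $\F$-free graph $G$ with at most $t$ twin classes. Put the twin classes of size less than $m$ into a kernel, and form a petal from one vertex of each other twin class. This gives an admissible flower $W$ with $e(G)\in E_n(W)$, and only finitely many flowers arise in this way. By Lemma~\ref{lem:one}, $E_n(\F)$ is confined to $O\cup X$. Shrinking $O$ to $Y$ shows that it is confined to $X$.

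We have proved that $|S_n(\F)|/\binom n2\to\Phi(\nu)$ whenever $n\to\infty$ and $n\to\nu$ in $\Zh$. A diagonal argument shows that $\Phi$ is continuous, and then (ii) follows from the compactness of $\Zh$.

For (i), enumerate the admissible flowers. If (i) fails, there are orders $n_h\to\infty$ at which the first $h$ flowers miss $\epsilon n_h^2$ elements of $E_{n_h}(\F)$. Pass to a subsequence that converges in $\Zh$. Along it, the sizes in the first $h$ flowers fill $X$, while $E_{n_h}(\F)$ is confined to $X$. This contradiction completes the proof. \qed

\section{Proof of Theorem \ref{thm:pairs}}

Now $\F$ consists of all graphs with $m$ vertices and $f$ edges. Complementation replaces $f$ by $\binom m2-f$ and $\rho$ by $1-\rho$. So among the two-class patterns it suffices to treat $U$ and $B$.

\begin{lem}\label{lem:split}
Write $f=\binom a2+j$ with $0\le j<a$.
\begin{itemize}
\item[(i)] If a split flower with a two-class pattern $T$ is admissible, then $u_T=0$ on $I_T$.
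\item[(ii)] No split flower with pattern $U$ is admissible if $f\ge m-1$ and $j<m-a$. None with pattern $B$ is admissible if $f\le(m-1)^2/4$.
\item[(iii)] If no split flower with pattern $U$ is admissible, then no admissible flower with pattern $U$ has a modified pair between its two classes.
\end{itemize}
\end{lem}

\begin{proof}
Let $W$ be a split flower, and let $\kappa$ be the adjacency of its kernel vertex to the unsplit class. For $B$ we may assume that class $2$ is split. Then $J_W$ has length $(1-\xi)/(1-2\xi)>1$. The sizes $x(m-1-x)+\kappa x+w$ with $0\le w\le m-1-x$ belong to $m$-vertex subgraphs, and they cover all integers up to $(m-1)^2/4$.

For $U$ with the clique class split, $J_W$ has length $1$. The sizes $\binom x2+\kappa(m-1-x)+w$ with $0\le w\le x<m$ cover all integers from $m-1$ to $\binom m2$.

For $U$ with the independent class split, the sizes of $m$-vertex subgraphs include
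\begin{equation}\label{eq:forest}
\binom m2\qquad\text{and}\qquad\binom x2+w\quad(0\le w<m-x),
\end{equation}
and there are no others if $\kappa=0$. This proves (ii). If this $W$ is admissible, then so is the disjoint union of a clique and any graph of girth greater than $m$, as in \cite{EFRS}. Such graphs have arbitrarily large average degree, so they give arbitrarily long intervals $J_W$. This proves (i).

In (iii), the number $f$ appears in \eqref{eq:forest}. Since $\binom x2-x\le\binom a2-a+1$ for $0\le x\le a$, we get $j\le m-a$. Then $j$ modified pairs between the classes, from distinct petals, extend to a subgraph with $a$ clique vertices, $m-a$ other vertices and $f$ edges.
\end{proof}

\noindent{\bf Proof of the product formula.}
A two-class flower with $g\ge2$ has a split class. By Lemma~\ref{lem:split}(i), it can be omitted from the union defining $X$ without changing $\mu(X)$. For fixed $\rho$, the remaining conditions involve the independent coordinates $e$ and $\theta_T$ separately. So \eqref{eq:Phi} becomes \eqref{eq:product}.

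If a special pattern is admissible, then $\lambda_\nu=0$, by Lemma~\ref{lem:one}. Also $\lambda_\nu=0$ on the range of any wide admissible flower with $g\ge1$. It remains to show that $L_{W,p}(\nu)=\Z_p$ when $p\ge7$, $g=0$, $k\ge4$ and $T$ is not special. We apply Lemma~\ref{lem:rank}.

Suppose that $T_{ii}=T_{ij}=T_{jj}$, and put $v=\one_i-\one_j$. Then
\[
Q_W(x+tv)=Q_W(x)+t\,(v^\top Tx+\ell(v)).
\]
The vector $Tv$ has an entry $0$ and an entry $\pm1$. So we can choose $x$ with $|x|=\nu-z$ for which the coefficient of $t$ is $1$. In the other case we complete the square in three variables. A unimodular ternary form over $\Z_p$ with $p$ odd represents all of $\Z_p$. \qed

\medskip
Consider a two-class flower without split classes. Call a kernel vertex \emph{ordinary} if its adjacencies to the two classes form a row of $T$. Deleting an ordinary vertex translates $J_W$ by an integer, so such vertices may be ignored. Let $M$ be the graph of modified pairs. Write $M=M_0\cup N$, where $M_0$ lies inside the classes and $N$ lies between them. In the next lemma, \emph{bounded} means bounded by a computable function of $m$.

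\begin{lem}\label{lem:finite}
Suppose that neither $f$ nor $\binom m2-f$ is exceptional. Put $u_T=0$ on $I_T$ whenever a split flower with pattern $T$ is admissible, and otherwise use only flowers with bounded kernel and petal. Then the integrand in \eqref{eq:product} is unchanged.
\end{lem}

\begin{proof}
\emph{Wide flowers.} Let $W$ be wide and admissible. Suppose that $T$ has $m$ mutually adjacent independent classes. Then all complete multipartite graphs are $\F$-free. Join two adjacent independent classes to a clique class with a matching removed. This is a bounded wide admissible flower of step $1$ and range $(0,1)$, so $\lambda_\nu=0$. The complementary case is the same.

Otherwise $T$ contains a bounded pattern with at least three classes and the same range. If $W$ has many twin classes, Lemma~\ref{lem:twins} replaces it by a bounded wide flower of step $1$ whose range is at least as large. Suppose that $W$ has a bounded number of twin classes. Every petal vertex then lies in an infinite twin class. The construction in Subsection 3.3 gives a bounded admissible flower $W'$ with $E_n(W)\subseteq E_n(W')$, whose pattern contains $T$. It is wide by Lemma~\ref{lem:one}, and $L_W(\nu)\subseteq L_{W'}(\nu)$.

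\medskip
\emph{Two classes.} Let $W$ be admissible of step $1$, with $T\in\{U,B\}$. We may assume that no split flower with pattern $T$ is admissible. We may also assume that no wide admissible flower of step $1$ has a pattern containing $T$, since otherwise $\lambda_\nu=0$ on $I_T$. In particular, $W$ has no split class, so $M\ne\emptyset$.

There are two types of kernel vertices that are not ordinary. If there were $4^m$ vertices of one type, then $m$ of them would form a clique or an independent set. They would serve as a third class, contrary to our assumption. So the kernel may be taken to be bounded.

A clique of order $m$ in $M_0$ would also give a third class. An induced tree of order $m$ in $M_0$ has a subtree with $h$ edges for every $h<m$, just as a star does. It would therefore show that a split flower is admissible. By Ramsey's theorem, $M_0$ has bounded degree and bounded components. If $N=\emptyset$, we keep one component of each type, which does not change $C$. By Lemma~\ref{lem:split}(iii), this settles $T=U$.

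Let $T=B$ and $N\ne\emptyset$. One of the split flowers is bipartite, so $f\le m^2/4$. Hence
\[
f=c(m-c)+j=(c+1)(m-c-1)-j'
\]
with $c\ge0$, $j,j'>0$ and $j+j'=m-2c-1$. Let $d\ge1$ be the largest number of leaves in an induced star of $M$ with its centre in class $1$ and its leaves in class $2$. Then $d<m$, as no split flower is admissible. We claim that every $S\subseteq P$ satisfies
\begin{equation}\label{eq:star}
e(N[S])-e(M_0[S])\le d\,x_1(S).
\end{equation}

This is clear if $M_0=\emptyset$. Otherwise $2j>m-c$, since $j$ disjoint edges could else be added to the larger side of $K_{c,m-c}$. As $f$ is not exceptional, $j'\le2(c+1)$. So $M$ has no induced path with two edges, both in $N$. Indeed, $c+1$ copies of such a path would allow us to delete exactly $j'$ edges from $K_{c+1,m-c-1}$. Also $M_0$ has no triangle, since disjoint triangles and at most two further edges give $j$ edges on at most $j+2\le m-c$ vertices.

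Thus every vertex has at most two $N$-neighbours, and if it has two, they are joined in $M_0$. Assign this edge of $M_0[S]$ to each class $1$ vertex with two $N$-neighbours in $S$. An edge is assigned to at most two vertices. If it is assigned to two, then they are joined in $M_0$, and we give this new edge to one of them instead. The assignment is now injective, which proves \eqref{eq:star}.

Form a bounded flower $W'$ inside $W$ with the same kernel. Its petal consists of one component of $M_0$ of each type and the star with $d$ leaves, all taken from different petals of $W$. Apart from the contribution of the kernel, the weights per vertex in $W'$ reach at least as high as those in $W$. They reach down to $-\min\{d\xi,1-\xi\}$, while by \eqref{eq:star} those in $W$ are at least $-d\xi$. So either $J_W(\rho)\subseteq J_{W'}(\rho)$, or $J_{W'}(\rho)$ is longer than $1$.
\end{proof}

\noindent{\bf The algorithm.}
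List the bounded flowers and the split flowers with minimal petals, and test each for admissibility. The endpoints of $J_W(\rho)$ are piecewise of the form $\alpha+\beta/|s|$ with computable rational $\alpha,\beta$. So the factors $u_T$ are explicit on every compact subinterval of $I_T$.

The factor $\lambda_\nu$ is a step function of $\rho$. Where it is not zero for one of the reasons given above, it involves finitely many sets $L_{W,p}(\nu)$ with $g=0$ and $p\le5$. Let $F$ be the integral polynomial $2Q_W$ on the hyperplane $|x|=\nu-z$. By Hensel's lemma, a solution of $F\equiv2e\pmod{p^{2h}}$ gives a $p$-adic solution unless $\nabla F\equiv0\pmod{p^h}$. At all points of the latter kind, $2F$ has the same value modulo $p^h$. So these congruences determine $L_{W,p}(\nu)$ up to measure $4p^{-h}$, uniformly in $\nu$. Hence $\Phi$, and with it $\max\Phi$, can be computed to any precision. This completes the proof of Theorem~\ref{thm:pairs}. \qed

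\section{Proof of Theorem \ref{thm:examples}}

We write $+$ for disjoint union, $\vee$ for join, and $G-H$ for the deletion of the edges of $H$.

\subsection{The pair $(11,19)$}

Eleven vertices covered by two cliques span at least $25$ edges. So $u_{\bar B}=0$ on $(\frac12,1)$ by Lemma~\ref{lem:split}(i), and we may assume that $\rho<\frac12$. By Lemma~\ref{lem:split}(ii), no split flower with pattern $U$ or $B$ is admissible. The following graphs have $11$ vertices and $19$ edges:
\begin{gather*}
H_1=K_{1,1,9},\qquad H_2=K_6+K_3+K_2,\qquad H_3=K_6+K_{1,4},\\
H_4=(K_7-K_{1,2})+\bar K_4,\qquad H_5=K_{3,6}+K_2,\qquad H_6=K_{3,8}-K_{1,5}.
\end{gather*}
The graph $H_1$ excludes $\bar U$, so $u_{\bar U}=1$.

\medskip\noindent\emph{The factor $\lambda_\nu$.}
Suppose that a wide admissible flower has $\rho$ in its range. By $H_2$, it has no three mutually nonadjacent clique classes, so it has an independent class. No clique class is adjacent to an independent class.

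If there is a clique class, then $H_3$ shows that there is only one independent class. By $H_4$, the clique classes contain no induced path on three classes. As their rows are distinct, they are mutually nonadjacent. So $T$ consists of two clique classes and an independent class, with no adjacencies between them. If there is no clique class, then $H_1$, $H_5$ and $H_6$ exclude a triangle, an induced $2K_2$ and an induced path on four classes. So $T$ consists of $B$ and an isolated class.

In both cases $k=3$, and hence $g\ge1$. The blow-ups $K_6+K_3+\bar K_2$ and $K_{3,6}+\bar K_2$ have $18$ edges, while $K_5+K_5+K_1$ and $K_{4,5}+\bar K_2$ have $20$. So there is no modified pair. The only class that could be split is the isolated class in the second case. If the splitting vertex is adjacent to both classes of $B$, we find $H_1$. Otherwise we find $K_{3,6}+\bar K_2$ with one edge added. This contradiction shows that $\lambda_\nu=1$.

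\medskip\noindent\emph{The factor $u_U$.}
Take an admissible flower of step $1$. By Lemma~\ref{lem:split}(iii), and since $\binom72-2=19$, the nonempty graph $M$ lies in the independent class. All kernel vertices are ordinary, since the other two types give $H_3$ and $K_1\vee(K_4+3K_2)$.

As $\binom62+4=19$, no five vertices of disjoint copies of $M$ span exactly four edges. So $M$ has no triangle, no $4$-cycle and no induced tree on five vertices. Its components are therefore $5$-cycles or trees with at most four vertices, and $0\le w(S)\le x_2(S)$ when the kernel is empty. Conversely, a clique together with disjoint $5$-cycles is admissible. With $x$ clique vertices, eleven vertices span at most $16$ edges if $x\le5$, one of $15,16,17,18,20$ edges if $x=6$, and at least $21$ edges if $x\ge7$. Thus $A_U$ is the image of $(0,(1-\xi)/\xi)$, and
\[
u_U(\rho)=\max\{0,\ 2-\rho^{-1/2}\}.
\]

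\noindent\emph{The factor $u_B$.}
Adding one edge to $K_{2,9}$ gives $19$ edges, and so does deleting $2K_{1,2}+K_2$ from $K_{3,8}$. So $M$ is a nonempty matching between the classes. All kernel vertices are ordinary, since the other two types give $H_1$ and $(K_{3,7}-2K_2)+K_1$. Conversely, $K_{x,11-x}$ with a matching deleted has at most $18$ edges if $x\le2$, and at least $21$ edges if $3\le x\le5$. So $A_B$ is the image of $(-\xi/(1-2\xi),0)$, and
\[
u_B(\rho)=\max\Big\{0,\ \frac32-\frac1{2\sqrt{1-2\rho}}\Big\}.
\]

Consequently, for every $\nu$,
\[
\Phi(\nu)=\int_{1/4}^{4/9}\Big(2-\frac1{\sqrt\rho}\Big)\Big(\frac32-\frac1{2\sqrt{1-2\rho}}\Big)\,d\rho
=\frac5{12}+\frac1{\sqrt2}\Big(\arccos\frac13-\frac\pi4-1\Big).
\]
The number $\vartheta=\arccos\frac13-\frac\pi4$ is nonzero and $e^{i\vartheta}$ is algebraic. So $\vartheta$ is transcendental by the Hermite--Lindemann theorem. This proves (i).

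\subsection{Pairs with three limit points}

Let $T_4$ be the pattern of four mutually nonadjacent clique classes, and let $L(\nu)$ be the local set of its blow-ups. The form has determinant $4$, so there is no condition at odd primes. For odd $\nu$ there is none at $2$ either. Indeed, the values of $q_{T_4}$ at $(\nu+t,-t,0,0)$ and $(\nu+t,-t,1,-1)$ are $\binom\nu2+t(t+\nu)$ and one more than this, and they cover $\Z_2$. For $\nu=2h$, the equation $q_{T_4}(x)=e$ is equivalent to
\begin{equation}\label{eq:three}
2e+2h-h^2=(x_1+x_2-h)^2+(x_1+x_3-h)^2+(x_1+x_4-h)^2 .
\end{equation}
Every representation of the left side as a sum of three squares arises in this way. So $e\notin L(\nu)$ exactly when the left side has the form $4^i(8b+7)$ in $\Z_2$. The complement of $L(\nu)$ thus has measure $0$, $\frac14$ or $\frac1{12}$, according as $\nu$ is odd, $\nu\equiv2$ or $\nu\equiv0\pmod4$.

Let $m$ be large, and impose the conditions
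\[
m\equiv6,\ \ f\equiv5\pmod{32},\qquad m\equiv1,\ \ f\equiv0\pmod{15},\qquad 0.325\le f\Big/\binom m2\le0.33 .
\]
Write $f=\binom a2+j=c(m-c)+j_0$ with $0\le j<a$ and $0\le j_0<m-2c-1$. We also require
\begin{equation}\label{eq:window}
\max\{1,\ m-\tfrac32a+1\}\le j\le\tfrac12(m-a),\qquad m-3c\le j_0\le\tfrac12(m-c),
\end{equation}
and the first condition in \eqref{eq:window} for $\binom m2-f$ in place of $f$. In our range we have $0.57m<a<0.58m$ and $0.204m<c<0.209m$, and the analogue of $a$ for $\binom m2-f$ is about $0.82m$. So all three windows have length linear in $m$. By Lemma~\ref{lem:equi} with $n=m$, a positive proportion of the values $f$ satisfy all these conditions.

\medskip\noindent\emph{The factors $u_T$.}
By Lemma~\ref{lem:split}(ii), no split flower with pattern $U$, $\bar U$ or $B$ is admissible. By \eqref{eq:window}, we reach $f$ edges both by adding a matching to the larger side of $K_{c,m-c}$ and by deleting a matching from $K_{c+1,m-c-1}$. So $u_B=1$.

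Take an admissible flower of step $1$ with pattern $U$. By Lemma~\ref{lem:split}(iii) and $2j\le m-a$, the nonempty graph $M$ lies in the clique class. A kernel vertex that is not ordinary gives an $m$-vertex subgraph with $\binom a2+m-a$ or $\binom a2+m-a-1$ edges and at least $a-1$ vertices in the clique class. Since $2(m-a-j)\le a-1$, deleting a matching gives $f$ edges. So we may take the kernel to be empty.

Disjoint copies of $M$ cannot induce exactly $a-j$ edges on at most $a+1$ vertices. From copies of an induced cycle one can obtain any number $h$ of edges on at most $h+2$ vertices. So $M$ is a forest, and its components have at most $a$ vertices. All intervals $J_W$ then lie in $(-1+1/a,0)$, and $u_U\ge1/a$. In the same way $u_{\bar U}>0$ on $(0,1)$.

\medskip\noindent\emph{The factor $\lambda_\nu$.}
Any $m$ vertices covered by three cliques span more than $f$ edges. So $\lambda_\nu=0$ on $(\frac13,1)$.

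The congruences ensure that each of the equations $\binom x2=f$, $\binom m2-\binom x2=f$ and $x(m-x)=f$ is solvable in $\Z_2$, $\Z_3$ and $\Z_5$. At $3$ and $5$, the residue $x=0$ is a simple root. At $2$, the map $x\mapsto\binom x2$ is surjective, and $m^2/4-f\equiv4\pmod{32}$ is a square.

Every wide flower with an independent class contains one from a fixed finite list of wide flowers $W$ with the following properties. The pattern of $W$ contains $U$, $\bar U$ or $B$, and $W$ has either step $1$, or step $0$ and an empty kernel. By the previous paragraph and the proof of the product formula, $f\in L_W(m)$, or else the pattern is special. By Lemma~\ref{lem:one}, we may discard $o(m^2)$ values of $f$ so that no flower on the list is admissible.

A remaining wide admissible flower whose range meets $(0,\frac13)$ has a pattern containing $T_4$. Consider the following finite list of flowers with pattern $T_4$ and step $0$.
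\begin{itemize}
\item The kernel is one vertex, adjacent to $i\in\{0,2,3,4\}$ of the classes. The local set at $m$ is $L(m-1+i)$. It contains $f$, because $m-1+i$ is odd for $i\ne3$, while for $i=3$ the left side of \eqref{eq:three} is $2$ modulo $8$.
\item The kernel is two vertices, each adjacent to exactly one class, whose adjacency disagrees with $T_4$. The local set is $L(m)\pm1$. It contains $f$, because for $e=f\mp1$ the left side of \eqref{eq:three} is $5$ or $1$ modulo $8$.
\end{itemize}
After discarding another $o(m^2)$ values of $f$, none of these is admissible. Any admissible flower whose pattern contains $T_4$ is then a disjoint union of four cliques. That union is admissible, since for $e=f$ and $h=m/2$ the left side of \eqref{eq:three} is $7$ modulo $8$. Therefore
\[
\Phi(\nu)=\int_0^{1/4}u_Uu_{\bar U}\,d\rho+\kappa(\nu)\int_{1/4}^{1/3}u_Uu_{\bar U}\,d\rho,
\]
where $\kappa(\nu)$ takes the three values $0$, $\frac14$ and $\frac1{12}$. The last integral is positive, which proves (ii). \qed

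\section{Concluding remarks}

For a general family, the union over flowers in \eqref{eq:Phi} includes Tur\'an problems of linear order. Let $H$ be a tree with at least one edge, and let $\gamma=\lim_{n\to\infty}\operatorname{ex}(n,\{K_3,H\})/n$. Consider the disjoint unions of a clique and a graph that has neither $K_3$ nor $H$ as a subgraph. This class is defined by finitely many forbidden induced subgraphs, and a direct count gives $\Phi\equiv1/(1+\gamma)$.

A problem of this kind also remains for exceptional pairs. Formula \eqref{eq:product} holds for them, but we have not reduced the factor $u_B$ (or $u_{\bar B}$) to a finite search. Edges added inside the two classes can partly hide edges deleted between them, and then \eqref{eq:star} may fail. We do not know whether $\sigma(m,f)$ is computable for every exceptional pair.

Finally, one may ask for an analogue of Theorem~\ref{thm:general} for hypergraphs. The quadratic polynomials are then replaced by polynomials of higher degree, whose value sets are much less understood. Our arguments do not address the conjecture of Axenovich, Balogh, Clemen and Weber \cite{ABCW} that $(6,10)$ is the only nontrivial pair of positive density for triple systems.

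\end{document}
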